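\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{bm}
\usepackage{hyperref}

\renewcommand\vec{\bm}
\newcommand{\eps}{\varepsilon}
\newcommand{\gs}{\gamma^{\ast}}
\DeclareMathOperator{\opt}{OPT}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}{Observation}

\title{Approximate Equilibria in Auctions with Pacing Strategies:\\ A Sharp Threshold for Existence and Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study \emph{Auctions with Pacing Strategies (APS) games}, in which each bidder enters $m$ simultaneous first-price auctions and bids the same fraction of her value in all of them.
Filos-Ratsikas, Kokkalis and Latifian proved that deciding the existence of an $\eps$-approximate pure Nash equilibrium is NP-complete for $\eps=\Theta(m^{1-\delta})$, for every constant $\delta\in(0,1)$.
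We extend the hardness to $\eps=\gamma m$ and determine exactly how large $\gamma$ can be. The threshold is
\[
\gs=\max_{0<q<1}\Big(1+q+\frac1{q^2}+\frac1{1-q}\Big)^{-1}=0.14595\ldots
\]
For $\gamma\ge\gs$, every APS game has a $\gamma m$-approximate equilibrium, and for $\gamma>\gs$ one can be found in polynomial time.
For every rational $\gamma\in[0,\gs)$, deciding existence is NP-complete, and it remains NP-hard when the two answers are separated by a gap linear in $m$.
\end{abstract}

\section{Introduction}

An advertiser who takes part in a very large number of first-price auctions rarely chooses each bid separately. A common alternative is to pick one \emph{pacing multiplier} and bid that fraction of her value everywhere. Filos-Ratsikas, Kokkalis and Latifian~\cite{FKL} recently formalized the resulting competition between utility-maximizing bidders as the \emph{Auctions with Pacing Strategies (APS) game}, and showed that its pure Nash equilibria (PNE) are fragile. With $m$ items and values in $[0,1]$, even an $\eps$-approximate PNE ($\eps$-PNE) can fail to exist for $\eps\approx m/25$. Deciding whether one exists is NP-complete for $\eps=\Theta(m^{1-\delta})$, for every constant $\delta\in(0,1)$.

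Utilities in this game range up to $m$, so the slack in the hardness result is a vanishing fraction of the scale of the game. Does the problem remain hard when $\eps$ is a constant fraction of $m$? The proof in~\cite{FKL} amplifies a fixed gap by copying items, and its authors point out that this method cannot reach a linear slack. There is also a question on the positive side: how much slack is needed to guarantee that an equilibrium exists, and can one then be found efficiently? We show that a single constant governs all of these questions.

\subsection{Our Contribution}

Define
\begin{equation}\label{eq:constant}
h(q)\coloneqq 1+q+\frac1{q^2}+\frac1{1-q},\qquad
H\coloneqq\min_{0<q<1}h(q)=6.8516\ldots,\qquad
\gs\coloneqq\frac1H=0.14595\ldots
\end{equation}
Write $\opt\le m$ for the optimal social welfare of an instance. Our results are as follows.

\begin{itemize}
\item[-] On \emph{existence}, every APS game, with any number of bidders, has a $\gs\opt$-PNE, and hence a $\gs m$-PNE (Theorem~\ref{thm:existence}). The constant is optimal, already for two bidders (Theorem~\ref{thm:nonexistence}).

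\item[-] On \emph{computation}, for every fixed rational $\gamma>\gs$ a $\gamma\opt$-PNE can be found in polynomial time (Theorem~\ref{thm:existence}). The algorithm raises the multipliers gradually and then lets at most one bidder make a single jump.

\item[-] On \emph{hardness}, for every rational $\gamma\in[0,\gs)$ it is NP-complete to decide whether a $\gamma m$-PNE exists (Theorem~\ref{thm:hard}; the case $\gamma=0$ is from~\cite{FKL}). Moreover, for some $\delta=\delta(\gamma)>0$ it is NP-hard to distinguish games with a $\gamma m$-PNE from games with no $(\gamma+\delta)m$-PNE (Theorem~\ref{thm:gap}). In particular, games with an \emph{exact} PNE are hard to distinguish from games with no $\delta m$-PNE.
\end{itemize}

The decision problem is therefore NP-complete all the way up to the point where its answer is always yes.

\subsection{Related Work}

We discuss the work on APS games first, and then two neighbouring lines of research.

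\paragraph{APS games.}
The closest work is~\cite{FKL}. Besides the results above, it gives polynomial-time algorithms for a constant number of bidders or items, and shows that the Price of Anarchy and the Price of Stability are $e/(e-1)$. We use its best-response formula and its proof of membership in NP. Two of its constructions also inform ours: a bidder who weighs free items against contested ones appears in its Price of Stability bound, and the set bidders of our Section~\ref{sec:gap} are adapted from its hardness proof. Kroll, Sch\"afer and Tsikiridis~\cite{KST} give welfare bounds for auctions with budgets, including lower bounds on the Price of Anarchy under uniform multipliers.

\paragraph{Pacing with budgets.}
In the pacing equilibria of Conitzer et al.~\cite{FPPE,SPPE}, the multipliers are determined by budget constraints. These equilibria always exist. They are efficiently computable for first-price auctions~\cite{FPPE} and PPAD-hard for second-price auctions~\cite{CKK}; see Liu~\cite{Liu} for recent inapproximability results. The first-price pacing equilibrium is the largest vector of multipliers that respects all budgets~\cite{FPPE}. The first phase of our algorithm uses the same monotonicity idea, with a cap on a bidder's \emph{overpayment} in place of a cap on her spending.

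\paragraph{Thresholds for approximate equilibria.}
Christodoulou et al.~\cite{CGGPW} turn non-existence of approximate PNE in weighted congestion games into NP-hardness, by attaching a hard gadget to a game with no approximate equilibrium. Our reduction follows this general plan with a different gadget. A sharp constant separating easy from hard approximation is also known for well-supported equilibria of two-action polymatrix games~\cite{DFHM}.

\section{Preliminaries}

An APS game has $n$ bidders and $m$ items, and bidder $i$ has value $v_{i,j}\in[0,1]$ for item $j$. In computational statements the values are rational. We write $V_i(S)=\sum_{j\in S}v_{i,j}$ and $\opt=\sum_j\max_i v_{i,j}$.

\paragraph{Auctions and utilities.}
Bidder $i$ chooses $\alpha_i\in[0,1]$ and bids $\alpha_iv_{i,j}$ on item $j$. Among the bidders who value the item positively, the highest bidder wins it and pays her bid. As in~\cite{FKL}, ties go to the smallest index. If $i$ wins the set $W$ at the profile $\vec\alpha$, her utility is $u_i(\vec\alpha)=(1-\alpha_i)V_i(W)$. Her \emph{best-response payoff} is $u_i^\ast(\vec\alpha_{-i})=\sup_{\alpha_i'\in[0,1]}u_i(\alpha_i',\vec\alpha_{-i})$, and her \emph{regret} is $u_i^\ast(\vec\alpha_{-i})-u_i(\vec\alpha)$.

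\begin{definition}[$\eps$-PNE]
A profile is an $\eps$-PNE if every bidder has regret at most $\eps$. A $0$-PNE is called \emph{exact}.
\end{definition}

\paragraph{Best-responses.}
The \emph{threshold} of bidder $i$ on item $j$ is $t_{i,j}=\max_{k\ne i}\alpha_kv_{k,j}/v_{i,j}$, with $t_{i,j}=\infty$ if $v_{i,j}=0$. She wins $j$ if $\alpha_i>t_{i,j}$ and loses it if $\alpha_i<t_{i,j}$. Let $S_i(t;\vec\alpha)=\{j: t_{i,j}\le t\}$.

\begin{lemma}[{\cite[Lemma 2.1]{FKL}}]\label{lem:br}
$u_i^\ast(\vec\alpha_{-i})=\max_{t\in[0,1]}(1-t)V_i(S_i(t;\vec\alpha))$.
\end{lemma}

In particular, if all of $i$'s thresholds on a set $S$ are at most $t\ge0$, then $u_i^\ast\ge(1-t)V_i(S)$. This holds trivially for $t>1$ as well. Multiplying all values by a positive constant multiplies all regrets by that constant. We also use the following.

\begin{observation}\label{obs:delete}
Delete some items from a game, together with some bidders who value only deleted items. If the deleted items are worth at most $g$ in total to each remaining bidder, then every $\eps$-PNE of the original game restricts to an $(\eps+g)$-PNE of the new game.
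\end{observation}
\begin{proof}
At every profile, the utility of a remaining bidder drops by an amount in $[0,g]$.
\end{proof}

Finally, the function $h$ of~\eqref{eq:constant} is convex on $(0,1)$ and satisfies $h'(0.62)<0<h'(0.63)$. Its minimizer therefore lies in $(0.62,0.63)$, and $H\le h(5/8)<6.86$.

\section{Existence of Approximate Equilibria}

In this section we prove that $\gs$ is the existence threshold. We begin with the lower bound, whose instance is also the starting point of our main reduction.

\subsection{Non-existence below the threshold}\label{sec:base}

\begin{theorem}\label{thm:nonexistence}
For every $\gamma\in[0,\gs)$ and all sufficiently large $m$, there is an APS game with $2$ bidders and $m$ items that has no $\gamma m$-PNE.
\end{theorem}

For rationals $q\in[0.62,0.63]$ and $\theta\in(0,1]$, put
\[
a=\frac1{q^2},\qquad d=\frac1{q(1-q)},\qquad T=a+d,\qquad c=\theta(1+q)+\frac1{1-q},\qquad v=\frac dc .
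\]
Then $c<5<T$, and
\begin{equation}\label{eq:identities}
d=qT,\qquad c=\theta(1+q)+qd,\qquad d=1+\frac1q+\frac da .
\end{equation}
At $\theta=1$ we have $a+c=h(q)$ and $c-d=1+q-1/q>0$. We only consider $\theta$ close enough to $1$ that $c>d$, so $v<1$.

Let $L$ be a positive integer such that $La$ and $Lc$ are integers. The \emph{base instance} $\mathcal B_L$ has two bidders and two kinds of items:
\begin{itemize}
\item[-] $La$ \emph{free} items, worth $1$ to bidder $1$ and $0$ to bidder $2$;
\item[-] $Lc$ \emph{contested} items, worth $v$ to bidder $1$ and $1$ to bidder $2$.
\end{itemize}
At any profile, one bidder wins all the contested items.

\begin{lemma}\label{lem:base}
Let $(x,y)$ be an $\eps$-PNE of $\mathcal B_L$. If bidder $1$ wins the contested items, then $\eps\ge\theta L$. If bidder $2$ wins them, then $\eps\ge L$.
\end{lemma}

\begin{proof}
Divide all utilities by $L$ and let $\eta=\eps/L$.

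Suppose bidder $1$ wins the contested items. Her deviation to $0$ gives $a-(1-x)T\le\eta$, that is, $xT\le\eta+d$. Bidder $2$ has utility $0$ and threshold $xv$, so $c-xd=(1-xv)c\le\eta$. Hence $c\le\eta+q(\eta+d)$, and~\eqref{eq:identities} gives $\eta\ge\theta$.

Suppose bidder $2$ wins them. Her regret is at least $(y-xv)c$, so $y/v\le x+\eta/d$. Bidder $1$'s deviation to $0$ gives $xa\le\eta$. Her threshold on the contested items is $y/v$, so
\[
\eta\ \ge\ \Big(1-x-\frac\eta d\Big)T-(1-x)a\ =\ (1-x)d-\frac\eta q\ \ge\ d-\frac{\eta d}a-\frac\eta q .
\]
By~\eqref{eq:identities}, this says $\eta d\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonexistence}]
Take $\theta=1$ and a rational $q\in[0.62,0.63]$ with $\gamma h(q)<1$. The instance $\mathcal B_L$ has $Lh(q)$ items and no $\eps$-PNE for $\eps<L$. Choose the largest permitted $L$ with $Lh(q)\le m$, and pad with worthless items. Then $L=m/h(q)-O(1)>\gamma m$ for large $m$.
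\end{proof}

\subsection{Existence at the threshold}

\begin{theorem}\label{thm:existence}
Every APS game has a $\gs\opt$-PNE, and hence a $\gs m$-PNE. For every fixed rational $\gamma>\gs$, a $\gamma\opt$-PNE can be computed in polynomial time.
\end{theorem}

The proof has two steps, and neither depends on the tie-breaking rule. We first raise the multipliers until each bidder either bids her full value or overpays by about $\eps$. At that point nobody gains more than $\eps$ by bidding less. If some bidder still gains more than $\eps$ by bidding more, we move her above her best-response, by as much as the slack guarantees she can afford. We then show that any remaining large regret would force $\opt>H\eps$.

Define the \emph{overpayment} of bidder $i$ by
\[
o_i(\vec\alpha)\coloneqq\max_{0\le t\le\alpha_i}(\alpha_i-t)V_i(S_i(t;\vec\alpha)).
\]
Equivalently, $o_i$ is the maximum of $0$ and the numbers $(\alpha_i-\max_{j\in S}t_{i,j})V_i(S)$, where $S$ ranges over the non-empty sets of items that $i$ values. So $o_i$ is continuous, it is non-increasing in the other bidders' multipliers, and it grows by at most $\eta\opt$ when $\alpha_i$ grows by $\eta$. For $t<\alpha_i$ the bidder already wins $S_i(t;\vec\alpha)$, and therefore
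\begin{equation}\label{eq:down}
(1-t)V_i(S_i(t;\vec\alpha))-u_i(\vec\alpha)\le o_i(\vec\alpha)\qquad\text{for all }0\le t<\alpha_i .
\end{equation}

\begin{definition}[Balanced profile]
For $0<\lambda\le\eps$, a profile $\vec\alpha$ is \emph{$(\lambda,\eps)$-balanced} if $o_i(\vec\alpha)\le\eps$ for all $i$, and $o_i(\vec\alpha)\ge\lambda$ for all $i$ with $\alpha_i<1$.
\end{definition}

\begin{lemma}\label{lem:balanced}
A $(\lambda,\eps)$-balanced profile always exists. For rational $\lambda<\eps$, one can be computed in time polynomial in the input size and $\opt/(\eps-\lambda)$.
\end{lemma}

\begin{proof}
Let $\lambda<\eps$ and let $N\ge\opt/(\eps-\lambda)$ be a positive integer. Start with all multipliers at $0$. While some bidder has $\alpha_i<1$ and $o_i<\lambda$, increase $\alpha_i$ by $1/N$. Her overpayment stays at most $\eps$, and no other overpayment increases. After at most $nN$ steps the profile is balanced.

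For $\lambda=\eps$, take a limit point of $(\lambda',\eps)$-balanced profiles as $\lambda'\uparrow\eps$, and use the continuity of the $o_i$.
\end{proof}

The next lemma is the main step.

\begin{lemma}[One jump suffices]\label{lem:jump}
Let $\vec\alpha$ be $(\lambda,\eps)$-balanced, where $\lambda\ge\gs\opt$. Suppose that bidder $i$ has regret more than $\eps$ at $\vec\alpha$. Let $t$ attain her maximum in Lemma~\ref{lem:br}, and let $T=V_i(S_i(t;\vec\alpha))$. Then replacing $\alpha_i$ by $t+\lambda/T$ gives an $\eps$-PNE.
\end{lemma}

\begin{proof}
Rescale the values so that $\lambda=1\le\eps$; they may now exceed $1$. Write $M=\opt$, so that
\[
M\le H<6.86 .
\]
We call the jumping bidder $1$ and write $x=\alpha_1$.

\paragraph{The jumping bidder.}
Let $K=S_1(t;\vec\alpha)$, so that $T=V_1(K)$ and $(1-t)T>\eps+u_1(\vec\alpha)$. By~\eqref{eq:down} we have $x\le t<1$. Since $\vec\alpha$ is balanced, there is $t_0\in[0,x)$ such that $A=S_1(t_0;\vec\alpha)\subseteq K$ satisfies
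\[
V_1(A)\ge a\coloneqq\frac1{x-t_0}\ge\frac1x .
\]
Bidder $1$ wins $A$ at $\vec\alpha$, so
\begin{equation}\label{eq:T}
(1-t)T>1+(1-x)a=(1-t_0)a\ge\frac1x .
\end{equation}
In particular $x'\coloneqq t+1/T<1$. Let $\vec\beta$ be the profile after the jump to $x'$. At $\vec\beta$ bidder $1$ wins all of $K$. Her utility is at least $(1-t)T-1$, so her regret is at most $1\le\eps$.

We record three consequences:
\begin{equation}\label{eq:basic}
0\le t_0T<T-4,\qquad \frac xt>\frac4T,\qquad x'-t_0\ge\frac1a+\frac1T .
\end{equation}
For the first, \eqref{eq:T} and $x\le t$ give $T>\frac{1-t_0}{(t-t_0)(1-t)}\ge\frac4{1-t_0}$. For the second, $xT>\frac1{1-t}\ge4t$. The third follows from $t\ge x$.

\paragraph{A second bidder with large regret.}
Suppose for contradiction that another bidder, whom we call $2$, has regret more than $\eps$ at $\vec\beta$. Write $y=\alpha_2$. Let $s$ attain her maximum in Lemma~\ref{lem:br} at $\vec\beta$, and put $R=S_2(s;\vec\beta)$ and $Z=V_2(R)$. Then
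\begin{equation}\label{eq:Z}
(1-s)Z>1+u_2(\vec\beta)\ge1 .
\end{equation}
Since $o_2(\vec\beta)\le o_2(\vec\alpha)\le\eps$, inequality~\eqref{eq:down} gives $y\le s$. Since $Z\le M<7$, we have $s<6/7$. As $y<1$, there is $s_0\in[0,y)$ such that $B=S_2(s_0;\vec\alpha)$ satisfies
\[
V_2(B)\ge b\coloneqq\frac1{y-s_0}\ge\frac1y .
\]
For disjoint sets $X,Y$ of items we always have $M\ge V_1(X)+V_2(Y)$. The sets $A$ and $B$ are won by different bidders at $\vec\alpha$, so
\begin{equation}\label{eq:ab}
M\ge a+b .
\end{equation}

By the definition of the thresholds,
\begin{align*}
yv_{2,j}&\le t_0v_{1,j}\quad(j\in A), & yv_{2,j}&\le tv_{1,j}\quad(j\in K),\\
xv_{1,j}&\le s_0v_{2,j}\quad(j\in B), & x'v_{1,j}&\le sv_{2,j}\quad(j\in R).
\end{align*}
Also $v_{1,j}>0$ on $K$, and $v_{2,j}>0$ on $B\cup R$. Multiplying two of these inequalities at a common item gives
\begin{align}
A\cap R\ne\varnothing&\ \Longrightarrow\ x'y\le st_0\quad(\text{so }t_0>0),\label{eq:AR}\\
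K\cap R\ne\varnothing&\ \Longrightarrow\ x'y\le st,\label{eq:KR}\\
K\cap B\ne\varnothing&\ \Longrightarrow\ xy\le s_0t.\label{eq:KB}
\end{align}
We distinguish three exhaustive cases, and derive $M>H$ in each. Only the very last subcase is tight.

\paragraph{Case 1: bidder $2$ wins all of $B$ at $\vec\beta$.}
Then $B\cap K=\varnothing$, so $M\ge T+1/y$ and $T<6$. By~\eqref{eq:Z},
\[
(1-s)Z>1+(1-y)b\ge\frac1y .
\]
\begin{itemize}
\item[-] If $K\cap R=\varnothing$, then $M\ge T+Z>4+\frac1{s(1-s)}\ge8$.

\item[-] Suppose $A\cap R\ne\varnothing$. From~\eqref{eq:basic} and $a\le T<6$ we get $x'-t_0\ge2/T>t_0$. So~\eqref{eq:AR} gives $s>2y$, and $M\ge Z>\frac2{s(1-s)}\ge8$.

\item[-] Suppose $K\cap R\ne\varnothing$ and $A\cap R=\varnothing$. Put $w=tT$, $k=x'/t=1+1/w$ and $z=1/y$. By~\eqref{eq:KR} we have $ky\le s<1$, so $z>k$ and $Z>z^2/(z-k)$. By~\eqref{eq:T} we have $T-w>1/t=T/w$, which implies $w>1$ and $1/t>w/(w-1)$. We now have two lower bounds,
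\[
M\ge T+z>\frac1t+w+z,\qquad M\ge a+Z>\frac1t+\frac{z^2}{z-k}.
\]
Let $\mu=\frac32+\sqrt2=(1+\frac1{\sqrt2})^2$. By the AM--GM inequality,
\[
z+\frac{z^2}{z-k}=3k+2(z-k)+\frac{k^2}{z-k}\ge2\mu k .
\]
Averaging the two bounds and applying AM--GM twice more,
\begin{align*}
M&>\frac w{w-1}+\frac w2+\mu\Big(1+\frac1w\Big)\\
&=\frac54+\mu+\Big(\frac1{w-1}+\frac{w-1}4\Big)+\Big(\frac w4+\frac\mu w\Big)
\ \ge\ \frac94+\mu+\sqrt\mu\ >\ 6.87 .
\end{align*}
\end{itemize}

\paragraph{Case 2: $K\cap B=\varnothing$, and bidder $2$ loses some $j\in B$ at $\vec\beta$.}
She won $j$ strictly at $\vec\alpha$, so she loses it to bidder $1$, and $yv_{2,j}\le x'v_{1,j}$. Together with $xv_{1,j}\le s_0v_{2,j}$, this gives $s_0\ge xy/x'$. Hence $b\ge\frac1{y(1-x/x')}$. By~\eqref{eq:T} and AM--GM,
\[
\frac x{x'}=\frac{xT}{tT+1}>\frac T{(T-tT)(tT+1)}\ge\frac{4T}{(T+1)^2}.
\]
Using $y<6/7$, we obtain
\[
M\ge T+b>T+\frac76\Big(\frac{T+1}{T-1}\Big)^2 .
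\]
For $T\ge4$, the right-hand side has derivative $1-\frac{14(T+1)}{3(T-1)^3}\ge1-\frac{70}{81}>0$. Since $T>4$, it follows that $M>4+\frac{175}{54}>7$.

\paragraph{Case 3: $K\cap B\ne\varnothing$.}
By~\eqref{eq:KB} we have $0<y-s_0\le y(t-x)/t$. With~\eqref{eq:basic}, this gives
\begin{equation}\label{eq:b}
b\ge\frac t{y(t-x)}>\frac T{y(T-4)} .
\end{equation}
\begin{itemize}
\item[-] Suppose $K\cap R=\varnothing$. Then $7>T+Z>T+\frac1{1-y}$, so $4<T<6$ and $y<\frac{6-T}{7-T}$. By~\eqref{eq:b},
\[
b>\frac{T(7-T)}{(T-4)(6-T)}\ge T(7-T)>6 .
\]
As $a>1$, inequality~\eqref{eq:ab} gives $M>7$.

\item[-] Suppose $A\cap R\ne\varnothing$. Since $T<7$, we have $t_0<3/7$ and $T/(T-4)>7/3$. By~\eqref{eq:AR} and~\eqref{eq:basic},
\[
\frac1y>\frac{x'}{t_0}>1+\frac73\Big(\frac1a+\frac17\Big)=\frac43+\frac7{3a}.
\]
So~\eqref{eq:ab} and~\eqref{eq:b} give $M>a+\frac{49}{9a}+\frac{28}9\ge\frac{14}3+\frac{28}9>7$.

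\item[-] Suppose $K\cap R\ne\varnothing$ and $A\cap R=\varnothing$. Put
\[
N=M-\frac1x,\qquad D=\max\Big\{\frac1{t-x},\ T-\frac1x\Big\}.
\]
Both $B$ and $R$ are disjoint from $A$, so $b\le N$ and $Z\le N$. We claim that
\begin{equation}\label{eq:D}
x'D<N-1 .
\end{equation}
For the first term of $D$, inequalities~\eqref{eq:b}, \eqref{eq:KR} and~\eqref{eq:Z} give
\[
\frac{x'}{t-x}\le\frac{x'y}t\,b\le sN\le N-(1-s)Z<N-1 .
\]
For the second term, note that $M\ge V_1(K\setminus R)+Z\ge T-V_1(R)+Z$ and $x'V_1(R)\le sZ$. Therefore
\[
x'\Big(T-\frac1x\Big)\le x'(N-Z)+sZ\le N-(1-s)Z<N-1 .
\]
This proves~\eqref{eq:D}.

Now let $q=\frac{Dx}{1+Dx}\in(0,1)$. By the definition of $D$, we have $t\ge x+1/D=x/q$ and $T\le D+1/x=D/q$. By~\eqref{eq:T},
\[
\frac xq\le t<1-\frac1{xT}\le1-\frac1{1+Dx}=q,
\]
so $1/x>1/q^2$. Moreover, $x'D=tD+D/T\ge Dx+1+q=\frac1{1-q}+q$. Substituting into~\eqref{eq:D},
\[
M=\frac1x+N>\frac1{q^2}+1+q+\frac1{1-q}=h(q)\ge H .
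\]
\end{itemize}
Every case contradicts $M\le H$. Hence $\vec\beta$ is an $\eps$-PNE.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We may assume $\opt>0$. Take a balanced profile with $\lambda=\eps=\gs\opt$. Either it is an $\eps$-PNE, or Lemma~\ref{lem:jump} turns it into one.

For $\gamma>\gs$, fix a rational $\gamma'\in(\gs,\gamma)$ and use $\lambda=\gamma'\opt$ and $\eps=\gamma\opt$. Then $\opt/(\eps-\lambda)$ is a constant, so Lemma~\ref{lem:balanced} takes polynomial time. The regrets and the jump are computed by sorting each bidder's thresholds.
\end{proof}

\section{Complexity of Deciding Existence}

We now show that the decision problem is hard for every constant below $\gs$. We first prove NP-completeness by an elementary reduction, and then strengthen it to hardness with a linear gap.

\subsection{NP-completeness up to the threshold}

\begin{theorem}\label{thm:hard}
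For every rational $\gamma\in(0,\gs)$, deciding whether an APS game with $m$ items has a $\gamma m$-PNE is NP-complete. The same holds for $\eps(m)$-PNE, for every polynomial-time computable, rational-valued function with $0<\eps(m)\le\gamma m$.
\end{theorem}

We reduce from \emph{Independent Set}, which is NP-complete~\cite{GJ}. The idea is to attach a small graph gadget to the base instance, which already accounts for almost all of the slack. The gadget has one bidder per vertex. These bidders have so little at stake that any multiplier is acceptable to them, but their bids affect the two large bidders. Bidder $2$ is tempted by the items of an edge unless one of its endpoints bids high. Each vertex that bids high, however, takes an item away from bidder $1$. The best compromise is for the low bidders to form a maximum independent set.

\paragraph{The construction.}
We use the parameters $a,c,d,T,v$ of Section~\ref{sec:base}. Since $\gamma<\gs$, we can fix rationals $q\in[0.62,0.63]$ and $\theta<1$ with $c>d$ and $\theta>\gamma(a+c)$. Given a non-empty graph $G=(V,E)$, put
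\[
g=|V|+2|E|,\qquad L=L_0g,\qquad m=L(a+c)+g .
\]
Here $L_0$ is a constant integer such that $L_0a$ and $L_0c$ are integers, chosen large enough that
\begin{equation}\label{eq:L}
\theta L+g<L,\qquad \theta L-g\ge\max\{g,\gamma m\}.
\end{equation}
The game $\mathcal I_G$ consists of $\mathcal B_L$, one \emph{vertex bidder} for each vertex, and $g$ further items:
\begin{itemize}
\item[-] for each vertex, one \emph{vertex item}, worth $v$ to bidder $1$ and $1$ to that vertex's bidder;
\item[-] for each edge, two \emph{edge items}, each worth $v$ to bidder $1$, and worth $1$ to bidder $2$ and to the bidders of both endpoints.
\end{itemize}
All other values are $0$. The tie-breaking order is bidder $1$, then bidder $2$, then the vertex bidders.

For real $k\in[0,L]$, let $\eps_k$ be the solution of the linear equation
\begin{equation}\label{eq:epsk}
\eps=(1-v)Lc+Ld\,\frac{La-\eps}{LT+vk},
\qquad\text{namely}\qquad
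\eps_k=L(c-d)+\frac{L^2d(T-c)}{L(T+d)+vk}.
\end{equation}
By~\eqref{eq:identities}, $\eps_0=L\frac{c-qd}{1+q}=\theta L$. The derivative of $\eps_k$ in $k$ lies in $[-1,-\rho]$, where $\rho=\frac{vd(T-c)}{(T+d+1)^2}>0$ is a constant. Hence $\eps_k$ is strictly decreasing, and
\begin{equation}\label{eq:range}
\theta L-g\le\eps_k\le\theta L<La\qquad\text{for }0\le k\le|V| .
\end{equation}

\begin{lemma}\label{lem:graph}
Let $\iota$ be the size of a maximum independent set of $G$. Then $\mathcal I_G$ has an $\eps$-PNE if and only if $\eps\ge\eps_\iota$.
\end{lemma}

\begin{proof}
$\Leftarrow$: Let $I$ be an independent set of size $\iota$, and define $x\in(0,1)$ by
\[
1-x=\frac{La-\eps_\iota}{LT+v\iota}.
\]
Bidder $1$ plays $x$. Bidder $2$ and the bidders of $I$ play $xv$. All other vertex bidders play $1$, so every edge item receives a bid of $1$ from a vertex bidder.

Bidder $1$ has threshold $0$ on the free items, $x$ on the contested items and the vertex items of $I$, and $1/v>1$ elsewhere. She wins her ties, so her utility is $(1-x)(LT+v\iota)=La-\eps_\iota$. Her best-response payoff is $La$.

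Bidder $2$ has threshold $xv$ on the contested items and $1$ on the edge items. By~\eqref{eq:epsk}, her best-response payoff is $(1-xv)Lc=(1-v)Lc+Ld(1-x)=\eps_\iota$.

A vertex bidder has total value at most $g\le\eps_\iota$. So every regret is at most $\eps_\iota$.

\medskip
$\Rightarrow$: Let $\vec\alpha$ be an $\eps$-PNE, and write $x=\alpha_1$. By~\eqref{eq:range} we may assume $\eps\le\theta L$. By Observation~\ref{obs:delete}, $(\alpha_1,\alpha_2)$ is an $(\eps+g)$-PNE of $\mathcal B_L$. Since $\eps+g<L$, Lemma~\ref{lem:base} shows that bidder $1$ wins the contested items, so $\alpha_2\le xv$. Bidder $2$ then wins no item at all.

Let $I$ be the set of vertices whose bidders play at most $xv$, and let $e$ be the number of edges inside $I$. Removing an endpoint of each such edge leaves an independent set, so $|I|\le\iota+e$. Bidder $1$ wins at most $|I|+2e\le\iota+3e$ vertex and edge items. Her deviation to $0$ therefore gives
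\[
1-x\ge\frac{La-\eps}{LT+v\iota+3ve}.
\]
Bidder $2$ has threshold $xv$ on the contested items and on the $2e$ items of the edges inside $I$. Hence
\[
\eps\ge(1-xv)(Lc+2e)\ge(1-v)Lc+v(La-\eps)\,\frac{Lc+2e}{LT+v\iota+3ve}.
\]
Since $3vLc=3qLT\le2(LT+v\iota)$, the last fraction is at least its value at $e=0$. Thus
\[
\eps\ge(1-v)Lc+Ld\,\frac{La-\eps}{LT+v\iota}.
\]
The right-hand side decreases in $\eps$, so~\eqref{eq:epsk} gives $\eps\ge\eps_\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By~\cite[Theorem 3.4]{FKL}, deciding the existence of an $\eps$-PNE is in NP for any rational $\eps\ge0$ given in the input. For hardness, take a graph $G$ and an integer $1\le k\le|V|$. By Lemma~\ref{lem:graph}, $\mathcal I_G$ has an $\eps_k$-PNE if and only if $\iota\ge k$. Multiply all values by $\eps(m)/\eps_k$, which is at most $1$ by~\eqref{eq:L} and~\eqref{eq:range}. The resulting game has values in $[0,1]$, is computable in polynomial time, and has an $\eps(m)$-PNE if and only if $\iota\ge k$.
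\end{proof}

\subsection{Hardness with a linear gap}\label{sec:gap}

\begin{theorem}\label{thm:gap}
For every rational $\gamma\in[0,\gs)$ there is $\delta>0$ such that it is NP-hard to distinguish APS games that have a $\gamma m$-PNE from APS games that have no $(\gamma+\delta)m$-PNE.
\end{theorem}

Consequently, unless $\mathrm P=\mathrm{NP}$, there is a constant $\delta>0$ such that the least slack for which a game has an approximate equilibrium cannot be estimated within $\delta m$ in polynomial time.

We use the following consequence of Petrank's theorem on bounded three-dimensional matching. A \emph{matching} is a family of pairwise disjoint sets.

\begin{theorem}[{Petrank~\cite[Theorem 4.4]{Petrank}}]\label{thm:petrank}
There is a constant $\kappa>0$ for which the following problem is NP-hard. The input is a universe of $3k$ elements and a family $\mathcal S$ of $3$-element subsets, with each element in one, two or three of the sets. The task is to distinguish the case where $\mathcal S$ contains a matching of size $k$ from the case where every matching in $\mathcal S$ has size at most $(1-\kappa)k$.
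\end{theorem}

Write $\sigma=|\mathcal S|$, so that $k\le\sigma\le3k$.

\begin{proof}[Proof of Theorem~\ref{thm:gap} for $\gamma>0$]
Let $G$ be the graph on $\mathcal S$ in which intersecting sets are adjacent. Its degrees are at most $6$, so $\mathcal I_G$ has $m=O(k)$ items. Multiply all values by $\gamma m/\eps_k$, which lies in $[\gamma,1]$. If $\iota=k$, the resulting game has a $\gamma m$-PNE by Lemma~\ref{lem:graph}. If $\iota\le(1-\kappa)k$, then $\eps_\iota\ge\eps_k+\rho\kappa k$, so the game has no $\eps$-PNE for $\eps<\gamma m+\gamma\rho\kappa k$. The gap $\gamma\rho\kappa k$ is $\Omega(m)$.
\end{proof}

The case $\gamma=0$ needs a different construction, because the small bidders must now best-respond exactly in the positive case. As in~\cite[Lemma 3.7]{FKL}, we give each set a bidder whose safe items make her indifferent between covering her elements and staying out. The new ingredient is a pair of large bidders who add up the local violations. Bidder $1$ has large regret if too many sets bid high, and bidder $2$ has large regret if too many elements are left uncovered.

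\begin{proof}[Proof of Theorem~\ref{thm:gap} for $\gamma=0$]
We may assume $\kappa\le1$. Fix an integer $L>1038/\kappa$, and in this proof put $c=Lk$ and $a=c+(\sigma-k)/2\le(L+1)k$. There is one \emph{set bidder} for each $S\in\mathcal S$. The tie-breaking order is the set bidders, then bidder $1$, then bidder $2$. The items are:
\begin{itemize}
\item[-] $\lceil a\rceil$ \emph{free} items, valued only by bidder $1$, of total value $a$;
\item[-] $c$ \emph{contested} items, worth $1$ to bidder $1$ and $\frac12$ to bidder $2$;
\item[-] for each set, a \emph{set item}, worth $1$ to its set bidder, $\frac12$ to bidder $1$ and $\frac14$ to bidder $2$;
\item[-] for each set, four \emph{safe items}, each worth $1$ to its set bidder;
\item[-] for each element, an \emph{element item}, worth $\frac12$ to bidder $2$ and $1$ to the bidder of every set containing it.
\end{itemize}
All other values are $0$. There are $m\le(2L+19)k\le3Lk$ items.

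\paragraph{A matching of size $k$ gives an exact PNE.}
The bidders of the matching play $\frac12$, and the other set bidders play $0$. Bidder $1$ plays $\frac12$ and bidder $2$ plays $1$.

A set bidder has threshold $0$ on her safe items, $\frac14$ on her set item and $\frac12$ on her elements. Her best-response payoff is $\max\{4,\frac34\cdot5,\frac12\cdot8\}=4$. She obtains it: she wins all eight items if she is in the matching, and her safe items for free otherwise.

Bidder $1$ has threshold $0$ on the free items, $\frac12$ on the contested items and the $\sigma-k$ set items outside the matching, and $1$ on the other set items. Her utility is $\frac12\big(a+c+\frac{\sigma-k}2\big)=a$, which is her best-response payoff. All thresholds of bidder $2$ are at least $1$, so her best-response payoff is $0$.

\paragraph{Without a large matching there is no $(k/L)$-PNE.}
Suppose that every matching has size at most $(1-\kappa)k$, and that $\vec\alpha$ is a $(k/L)$-PNE. Let $x=\alpha_1$ and $p=\alpha_2/2\le\frac12$ be the two bids on a contested item.

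By Observation~\ref{obs:delete}, $(\alpha_1,\alpha_2)$ is a $4k$-PNE of the game on the free and contested items alone. We first argue in this smaller game. If $p>x$, the two downward deviations give $xa\le4k$ and $(p-x)c\le4k$, so $p\le8/L$. Bidder $1$ would then have regret at least $(1-p)(a+c)-a\ge(L-24)k>4k$. Hence $x\ge p$. The regrets of the two bidders now give $(x-p)(a+c)\le4k$ and $(\frac12-x)c\le4k$. It follows that
\[
x\le\frac12+\frac2L\le\frac23,\qquad p\ge\frac12-\frac6L .
\]

We return to the full game. Since $x\ge p$, bidder $2$ can win only element items. Her utility is at most $3k(\frac12-p)\le18k/L$, and so
\begin{equation}\label{eq:u2}
u_2^\ast\le\frac{19k}L .
\end{equation}
As $u_2^\ast\ge(\frac12-x)c$, we obtain $1-2x\le38/L^2$.

Let $\mathcal X$ be the family of sets whose bidders play at least $x/2$. Bidder $1$ loses their set items, so her utility is at most $(1-x)\big(2a-\frac{|\mathcal X|-k}2\big)$. Her deviation to $0$ earns at least $a$. Using $a\le2Lk$,
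\[
(1-x)\frac{|\mathcal X|-k}2\le\frac kL+(1-2x)a\le\frac{77k}L,
\qquad\text{so}\qquad |\mathcal X|-k\le\frac{462k}L .
\]

Take a maximal matching in $\mathcal X$, of size $\nu\le(1-\kappa)k$. Every other set of $\mathcal X$ meets it, so $\mathcal X$ covers at most $3\nu+2(|\mathcal X|-\nu)$ elements. The number $U$ of uncovered elements therefore satisfies
\[
U\ge\kappa k-2(|\mathcal X|-k)\ge\kappa k-\frac{924k}L .
\]
On these elements all set bidders bid less than $x/2\le\frac13$, so bidder $2$'s thresholds are at most $\frac23$. Thus $u_2^\ast\ge U/6$, and~\eqref{eq:u2} gives $U\le114k/L$. This implies $\kappa\le1038/L$, a contradiction.

Since $k/L\ge m/(3L^2)$, the theorem holds with $\delta=1/(3L^2)$.
\end{proof}

\section{Future directions}

We have shown that one constant, $\gs=0.14595\ldots$, separates NP-completeness from guaranteed existence for $\gamma m$-approximate equilibria of APS games.

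The gap $\delta$ in Theorem~\ref{thm:gap} is small, and we have not determined its best value. In particular, it is open how good an approximate equilibrium can be found efficiently in a game that is promised to have an exact one. It is also open whether the equilibrium of Theorem~\ref{thm:existence} can be computed efficiently at $\gamma=\gs$ itself, where our proof passes to a limit.

A second direction is to add budgets. The hardness results carry over when the budgets are too large to bind. The existence proof, however, relies on bidders being able to afford their raised multipliers, so the threshold may be different in that setting.

\begin{thebibliography}{99}

\bibitem{CKK}
X.~Chen, C.~Kroer, and R.~Kumar.
The complexity of pacing for second-price auctions.
In \emph{Proceedings of the 22nd ACM Conference on Economics and Computation (EC)}, 2021.

\bibitem{CGGPW}
G.~Christodoulou, M.~Gairing, Y.~Giannakopoulos, D.~Po\c{c}as, and C.~Waldmann.
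Existence and complexity of approximate equilibria in weighted congestion games.
\emph{Mathematics of Operations Research}, 48(1), 2023. arXiv:2002.07466.

\bibitem{FPPE}
V.~Conitzer, C.~Kroer, D.~Panigrahi, O.~Schrijvers, N.~E. Stier-Moses, E.~Sodomka, and C.~A. Wilkens.
Pacing equilibrium in first price auction markets.
\emph{Management Science}, 68(12), 2022.

\bibitem{SPPE}
V.~Conitzer, C.~Kroer, E.~Sodomka, and N.~E. Stier-Moses.
Multiplicative pacing equilibria in auction markets.
\emph{Operations Research}, 70(2), 2022.

\bibitem{DFHM}
A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos.
Pure-Circuit: Tight inapproximability for PPAD.
arXiv:2209.15149, 2022.

\bibitem{FKL}
A.~Filos-Ratsikas, C.~Kokkalis, and M.~Latifian.
Nash equilibria in auctions with pacing strategies: Complexity and inefficiency.
arXiv:2609.34515, 2026.

\bibitem{GJ}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
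W.~H. Freeman, 1979.

\bibitem{KST}
T.~Kroll, G.~Sch\"afer, and A.~Tsikiridis.
Tight liquid welfare guarantees for auctions with budgets.
arXiv:2609.39532, 2026.

\bibitem{Liu}
Z.~Liu.
Tight inapproximability of pacing and throttling equilibria in second-price auctions.
arXiv:2608.16682, 2026.

\bibitem{Petrank}
E.~Petrank.
The hardness of approximation: Gap location.
\emph{Computational Complexity}, 4(2):133--157, 1994.

\end{thebibliography}

\end{document}
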